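\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ainf}{A_{\mathrm{inf}}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\of}{\mathcal{O}^{\flat}}
\newcommand{\Cf}{\mathbb{C}_K^{\flat}}
\newcommand{\Es}{\mathfrak{S}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\et}{\text{\'et}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\upp}{\underline{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\RG}{\mathsf{R}\Gamma_{\Delta}}

\begin{document}

\title{Polynomial paths and ramification bounds for mod $p$ \'etale cohomology}
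\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth proper $p$-adic formal scheme $\X$ over the ring of integers of a $p$-adic field, we give a short proof of \v{C}oupek's bounds on the ramification of $\HH^i_{\et}(\X_{\overline{\eta}},\Z/p\Z)$, in a slightly sharper form. The degree $i$ and the absolute ramification index are arbitrary. One explicit prism, a fibre product of two copies of $\ainf$, replaces the \v{C}ech--Alexander complexes and the conditions $(\mathrm{Cr}_s)$ of the original proof. An induction on the coefficients of a polynomial replaces Fontaine's property $(P_m)$ and the lifting results of Caruso and Liu.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$, a perfect field $k$ of characteristic $p$, and a totally ramified extension $K$ of $W(k)[1/p]$ of finite degree $e$. Let $v$ be the valuation with $v(K^\times)=\Z$. We index the upper ramification subgroups of $G_K=\mathrm{Gal}(\overline{K}/K)$ by $G_K^{(\mu)}=G_K^{\mu-1}$, where the right-hand side is as in \cite{Serre}. Let $\X$ be a smooth proper $p$-adic formal scheme over $\oh_K$ with geometric adic generic fibre $\X_{\overline{\eta}}$, let $i\geq 1$, and put
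$$V=\HH^i_{\et}(\X_{\overline{\eta}},\Z/p\Z).$$
\v{C}oupek \cite[Theorem~1.1]{Coupek} bounded the ramification of $V$ in terms of $p$, $e$ and $i$ alone. This paper gives a simpler proof of his theorem, in the following form.

\begin{thm}[Theorem~\ref{thm:final}]\label{thm:main}
Let $s$ be any integer with $p^s>ip/(p-1)$, and put
$$\beta_s=\frac{1}{p^s}\left(\frac{iep}{p-1}-1\right).$$
\begin{enumerate}
\item If $\mu>1+es+\beta_s$, then $G_K^{(\mu)}$ acts trivially on $V$.
\item If $L$ is the fixed field of the kernel of $G_K\to\mathrm{Aut}(V)$, then the different of $L/K$ satisfies $v(\mathcal{D}_{L/K})<1+es+\beta_s$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:implies}
The constants in \cite[Theorem~1.1]{Coupek} are
$$\alpha=\left\lfloor\log_p\max\left\{\frac{ip}{p-1},\frac{(i-1)e}{p-1}\right\}\right\rfloor+1,\qquad \beta=\beta_\alpha .$$
That theorem asserts (1) for $\mu>1+e\alpha+\max\{\beta,e/(p-1)\}$, and (2) with the bound $1+e\alpha+\beta$. Since $p^\alpha>ip/(p-1)$, both assertions follow from the case $s=\alpha$ of Theorem~\ref{thm:main}. We also see that the second entry of each maximum can be omitted.
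\end{rem}

Bounds of this kind began with Fontaine's theorem on finite flat group schemes and his conjecture for torsion \'etale cohomology \cite{Fontaine}. Fontaine \cite{Fontaine2} and Abrashkin \cite{Abrashkin} treated the range $e=1$, $i<p-1$. For torsion quotients of semistable lattices, Hattori \cite{Hattori} allowed any $e$, and Caruso and Liu \cite{CarusoLiu} allowed any $e$ and any range of Hodge--Tate weights. \v{C}oupek reached $V$ itself by working with the mod $p$ prismatic cohomology of $\X$ over the Breuil--Kisin prism $\Es$ and over $\ainf$. He later improved the bound for $e=1$, applying the same strategy to Wach modules \cite{CoupekWach}.

The proof in \cite{Coupek} has two parts. The first shows that suitable Galois elements almost fix the Breuil--Kisin cohomology inside the $\ainf$-cohomology. It constructs global \v{C}ech--Alexander complexes and checks on each of their terms a family of conditions $(\mathrm{Cr}_s)$, which extend a criterion of Gee and Liu \cite[Appendix~F]{EmertonGee}. The second part follows \cite{CarusoLiu}. Approximate solutions of a Frobenius equation are lifted to exact ones, both in characteristic $p$ and in characteristic $0$, in order to verify Fontaine's property $(P_m)$ over $K(\pi^{1/p^s})$. Yoshida's theorem \cite{Yoshida} and the Herbrand function of $K(\pi^{1/p^s},\zeta_{p^s})/K$ then give the bound over $K$.

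We keep the division into two parts and replace the argument in each. The first part becomes the following congruence. Here $H(\Es)$ and $H(\ainf)$ are the two mod $p$ prismatic cohomology groups of $\X$ in degree $i$, and $\upi$ is a system of $p$-power roots of a uniformizer $\pi$.

\begin{thm}[Theorem~\ref{thm:congruence}]\label{thm:introcong}
For every $g\in G_K$ and every $m$ in the image of $H(\Es)\to H(\ainf)$,
$$g(m)-m\in (g\upi-\upi)^{1/p}\,H(\ainf).$$
\end{thm}

To prove it we apply the base change theorem to a single subring of $\ainf\times\ainf$. No prismatic envelope or cover of $\X$ is needed.

For the second part, we join a generator $w$ of a ring of integers to its conjugate by the line $w+t(gw-w)$. If $g\in G_K^{(\mu)}$, the polynomial relations satisfied by $w$ over $\oh_K$ persist along this line up to valuation $\mu$. A solution $x$ of the Frobenius equation is therefore joined to $g(x)$ by an approximate solution which is a polynomial in $t$. Comparing coefficients shows that this polynomial is almost constant, and Theorem~\ref{thm:introcong} then shows that $g$ acts trivially. No approximate solution is lifted to an exact one, and only the ramification filtration of $G_K$ itself is used. The bound on the different is an immediate consequence.

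Several ideas come from earlier work. The use of the pair $H(\Es)\to H(\ainf)$ together with a congruence for the Galois action is \v{C}oupek's. The two precisions $a$ and $b$ in \S\ref{sec:bounds}, and the passage from the tilt to $\oh_{\overline{K}}/p$ through $p^s$-th roots, are taken from Caruso and Liu. Our lines are an elementary form of the description of ramification groups by connected components, due to Abbes and Saito \cite{AbbesSaito}. Reading off the Galois action from a prism that receives two maps from $\Es$ is familiar from the theory of prismatic $F$-crystals \cite{BSCrystals}, and a related base change argument for Wach cohomology appears in \cite[\S3]{CoupekWach}.

No result of \cite{Coupek} or \cite{CarusoLiu} is used in the proof. Apart from textbook material, we need only the general properties of prismatic cohomology listed in Proposition~\ref{prop:input}, which are inputs to \cite{Coupek} as well. We do not reprove the conditions $(\mathrm{Cr}_s)$ or their application to crystallinity.

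Section~\ref{sec:prep} constructs the prism and the paths. Theorem~\ref{thm:introcong} is proved in \S\ref{sec:galois}. In \S\ref{sec:bounds} we deduce Theorem~\ref{thm:main} and compare it with the known bounds.

We use the following notation. Let $\mathbb{C}_K$ be the completion of $\overline{K}$, let $\Cf$ be its tilt, and let $\of$ be the ring of integers of $\Cf$, with valuation $v(x)=v(x^\sharp)$. The valuation of a vector or a polynomial is the least valuation of its entries or coefficients. By Gauss's lemma, $v(FF')=v(F)+v(F')$ for polynomials $F,F'$. Fix a uniformizer $\pi$ of $K$, with monic minimal polynomial $E(u)$ over $W(k)$. Fix elements $\upi=(\pi_n)_{n\geq0}$ and $\upp$ of $\of$ given by compatible $p$-power roots of $\pi$ and of $p$. The kernel of Fontaine's map $\theta\colon\ainf=W(\of)\to\oh_{\mathbb{C}_K}$ is generated by $\xi=p-[\upp]$. We put $\Es=W(k)[[u]]$, with $\varphi(u)=u^p$, and write
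$$\iota\colon(\Es,(E))\longrightarrow(\ainf,(\xi)),\qquad u\longmapsto[\upi],$$
for the usual map of prisms. Our terminology for prisms is that of \cite{BS}.

\section{Preparations}\label{sec:prep}

\subsection{A fibre product prism}

For an ideal $\fa\subseteq\of$, let $W(\fa)\subseteq\ainf$ be the set of Witt vectors with all components in $\fa$. It is the kernel of the map of $\delta$-rings $\ainf\to W(\of/\fa)$. The next lemma is an analogue of the fact that Frobenius kills the $p$-torsion of a $\delta$-ring.

\begin{lem}\label{lem:division}
Let $z=(z_0,z_1,\dots)\in\ainf$ satisfy $\xi z\in W(\fa)$. Then $z_n^p\in\fa$ for all $n$. In particular, $pz=(0,z_0^p,z_1^p,\dots)$ lies in $W(\fa)$.
\end{lem}

\begin{proof}
The elements $pz$ and $[\upp]z$ have the same image in $W(\of/\fa)$. Setting $z_{-1}=0$ and comparing components, we get
$$z_{n-1}^p\equiv \upp^{p^n}z_n \pmod{\fa}\qquad(n\geq0).$$
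Suppose that $n$ is the least index with $z_n^p\notin\fa$. Then every element of $\fa$ has valuation greater than $v(z_n^p)$. The congruence of index $n+1$ therefore gives $v(z_n^p)=v(\upp^{p^{n+1}}z_{n+1})$, so $v(z_n)\geq v(\upp^{p^n})$. Hence
$$v(\upp^{p^n}z_n)\leq 2v(z_n)\leq v(z_n^p).$$
But $\upp^{p^n}z_n\in\fa$ by the congruence of index $n$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:prism}
Let $0\neq\gamma\in\of$ and $J=W(\gamma\of)$. Regard
$$B_\gamma=\ainf\times_{W(\of/\gamma)}\ainf=\{(x,y)\in\ainf\times\ainf \mid y-x\in J\}$$
as an $\ainf$-algebra through the diagonal. Then $(B_\gamma,(\xi))$ is a $p$-torsion-free bounded prism, and both projections $q_1,q_2\colon B_\gamma\to\ainf$ are maps of prisms.
\end{lem}

\begin{proof}
As a fibre product of $\delta$-rings, $B_\gamma$ is a $\delta$-subring of $\ainf\times\ainf$. So $p$ and $\xi$ are non-zero-divisors, and the projections are $\delta$-maps. The relation $p\in(\xi,\varphi(\xi))$ is inherited from $\ainf$.

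As an $\ainf$-module, $B_\gamma\simeq\ainf\oplus J$. The ideal $J$ is the kernel of $\ainf\to\prod_nW_n(\of/\gamma)$, and each factor of this product is killed by a power of $(p,\xi)=(p,[\upp])$. Products and kernels preserve derived completeness, so $B_\gamma$ is derived $(p,\xi)$-complete. Thus it is a prism.

It remains to bound the $p$-power torsion of $B_\gamma/\xi\simeq\oh_{\mathbb{C}_K}\oplus J/\xi J$. Let $y\in J$ satisfy $p^ny\in\xi J$. Then $\theta(y)=0$, so $y=\xi z$ with $z\in\ainf$. Lemma~\ref{lem:division} gives $pz\in J$, and hence $py\in\xi J$.
\end{proof}

\subsection{Ramification groups and polynomial paths}

Let $N/K$ be a finite Galois extension with group $G$. Since $k$ is perfect, $\oh_N=\oh_K[w]$ for some $w$ \cite[III, \S6, Proposition~12]{Serre}. Let $P\in\oh_K[X]$ be the minimal polynomial of $w$. For $g\in G$, put
$$\ell(g)=v(gw-w),\qquad \mu(g)=\sum_{\sigma\in G}\min\{\ell(\sigma),\ell(g)\},$$
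so that $\ell(1)=\mu(1)=\infty$. If $g\neq1$, the largest index of a lower ramification group containing $g$ is $e_{N/K}\ell(g)-1$. By \cite[IV, \S3, Lemma~3]{Serre}, the Herbrand function takes the value $\mu(g)-1$ at this index. Therefore
\begin{equation}\label{eq:herbrand}
g\in G^{(\mu)}\iff\mu(g)\geq\mu .
\end{equation}
Recall also that $G^{(\mu)}$ is the image of $G_K^{(\mu)}$ in $G$.

\begin{prop}\label{prop:path}
Let $s\geq0$ be an integer with $\pi_s\in N$. Let $c\geq0$ be a real number, and put $R=\oh_{\overline{K}}/\{x\mid v(x)>c\}$. Suppose that
$$g\in G^{(\mu)},\qquad \mu>1+es-p^{-s}+c .$$
Then there is a map of $\oh_K[\pi_s]$-algebras $h\colon\oh_N\to R[t]$ such that, for all $x\in\oh_N$, the values of $h(x)$ at $t=0$ and $t=1$ are the images of $x$ and $g(x)$ in $R$. In particular, $\pi_s$ and $g(\pi_s)$ have the same image in $R$.
\end{prop}

\begin{proof}
Put $w_t=w+t(gw-w)\in\oh_N[t]$. For $\sigma\in G$, the linear polynomial $w_t-\sigma w$ has valuation $\min\{\ell(\sigma),\ell(g)\}$. Taking the product over $\sigma$ and using \eqref{eq:herbrand}, we get
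$$v(P(w_t))=\mu(g)\geq\mu>c .$$
So $w\mapsto w_t$ defines an $\oh_K$-algebra map $h\colon\oh_N\simeq\oh_K[X]/(P)\to R[t]$ with the required values at $0$ and $1$.

We must check that $h(\pi_s)$ is the constant $\pi_s$. Write $\pi_s=Q(w)$ with $Q\in\oh_K[X]$, and put $F=Q(w_t)$. Since $P$ divides $Q^{p^s}-\pi$ in $\oh_K[X]$, we have $v(F^{p^s}-\pi)\geq\mu$. Now factor
$$F^{p^s}-\pi=(F-\pi_s)\,S,\qquad S=\sum_{n=0}^{p^s-1}F^n\pi_s^{p^s-1-n}.$$
As $F(0)=\pi_s$, the constant term of $S$ is $p^s\pi_s^{p^s-1}$, so $v(S)\leq 1+es-p^{-s}$. It follows that $v(F-\pi_s)\geq\mu-v(S)>c$.
\end{proof}

The same description of the ramification groups gives a standard estimate for the different (cf.\ \cite[Proposition~1.3]{Fontaine}).

\begin{lem}\label{lem:different}
Let $\mu_0>0$. If $G^{(\mu)}=1$ for all $\mu>\mu_0$, then $v(\mathcal{D}_{N/K})<\mu_0$.
\end{lem}

\begin{proof}
We have $v(\mathcal{D}_{N/K})=v(P'(w))=\sum_{\sigma\neq1}\ell(\sigma)$, and we may assume that this is positive. Choose $g\neq1$ with $\ell(g)$ maximal. Then $\ell(g)>0$, and $v(\mathcal{D}_{N/K})+\ell(g)=\mu(g)\leq\mu_0$ by \eqref{eq:herbrand}.
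\end{proof}

\section{The Galois action on prismatic cohomology}\label{sec:galois}

\subsection{Mod $p$ prismatic cohomology}

By an \emph{$\oh_K$-prism} we mean a $p$-torsion-free bounded prism $(A,I)$ with an $\oh_K$-algebra structure on $A/I$. A map of $\oh_K$-prisms is a map of prisms which is $\oh_K$-linear modulo $I$. We put
$$H(A)=\HH^i\bigl(\RG(\X_{A/I}/A)\otimes^{\mathsf{L}}_{\Z}\Z/p\Z\bigr),$$
where $\RG$ denotes prismatic cohomology. This is an $A/p$-module with a semilinear Frobenius $\varphi$, and it is functorial in the $\oh_K$-prism $A$. We write $f_*$ for the map induced by $f\colon A\to A'$.

The map $\iota\colon\Es\to\ainf$ is a map of $\oh_K$-prisms. The group $G_K$ acts on the $\oh_K$-prism $\ainf$, and hence on $H(\ainf)$. We quote the following facts.

\begin{prop}\label{prop:input}\leavevmode
\begin{enumerate}
\item $\RG(\X/\Es)$ is represented by a bounded complex $C^\bullet$ of finite free $\Es$-modules. A map of $\oh_K$-prisms $\Es\to A$ induces an isomorphism
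$$\HH^i(C^\bullet\otimes_{\Es}A/p)\simeq H(A),$$
which is natural for maps of $\oh_K$-prisms under $\Es$.
\item The cokernel of the linearized Frobenius $\varphi^*H(\Es)\to H(\Es)$ is killed by $E^i$.
\item There is a $G_K$-equivariant isomorphism $V\simeq\bigl(H(\ainf)\otimes_{\of}\Cf\bigr)^{\varphi=1}$.
\end{enumerate}
\end{prop}

Part (1) consists of the perfectness and base change statements in \cite[Theorem~1.8]{BS}; no completion is needed because the complex is perfect. Parts (2) and (3) are the mod $p$ forms of the Frobenius isogeny and the \'etale comparison in the same theorem, for which see \cite[Proposition~7.2, Corollary~7.4, Remark~7.5]{LiLiu}.

\subsection{A congruence for the Galois action}

\begin{thm}\label{thm:congruence}
Let $g\in G_K$ and $\gamma=(g\upi-\upi)^{1/p}\in\of$. Then $g(\iota_*m)-\iota_*m\in\gamma H(\ainf)$ for all $m\in H(\Es)$.
\end{thm}

\begin{proof}
If $\gamma=0$, then $g\iota=\iota$ and the claim is clear. Otherwise let $J$ and $B=B_\gamma$ be as in Lemma~\ref{lem:prism}. The diagonal $\ainf\to B$ makes $B$ an $\oh_K$-prism. The maps $q_1$, $q_2$ and $j_0=(\iota,\iota)\colon\Es\to B$ are then maps of $\oh_K$-prisms.

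The elements $[g\upi]$ and $[\upi]$ have the same image under $\theta$, so $[g\upi]-[\upi]=\xi z$ for some $z\in\ainf$. They also have the same image in $W(\of/\gamma^p)$. Lemma~\ref{lem:division}, applied to $\fa=\gamma^p\of$, shows that $z\in J$. For any $f\in\Es$, the difference $f([g\upi])-f([\upi])$ is a multiple of $[g\upi]-[\upi]$. Thus
$$g\iota(f)-\iota(f)\in\xi J .$$
It follows that the $\delta$-map $j=(\iota,g\iota)$ takes values in $B$ and is congruent to $j_0$ modulo $\xi B$. So $j\colon\Es\to B$ is also a map of $\oh_K$-prisms. By functoriality,
$$g(\iota_*m)-\iota_*m=(q_{2*}-q_{1*})(j_*m).$$

It now suffices to show that $q_{2*}-q_{1*}$ has image in $\gamma H(\ainf)$. Regard $B$ as an $\Es$-algebra through $j_0$, so that both projections are maps under $\Es$. Modulo $p$, their difference $B/p\to\of$ takes values in $\gamma\of$. It therefore equals $\gamma\lambda$ for an $\Es$-linear map $\lambda\colon B/p\to\of$. By Proposition~\ref{prop:input}(1), $q_{2*}-q_{1*}$ is $\gamma$ times the map induced on $\HH^i$ by
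\[1\otimes\lambda\colon C^\bullet\otimes_\Es B/p\longrightarrow C^\bullet\otimes_\Es\of.\qedhere\]
\end{proof}

\section{Ramification bounds for mod $p$ \'etale cohomology}\label{sec:bounds}

\subsection{Ramification bounds}

Put
$$b=\frac{ie}{p-1},\qquad a=pb=b+ie .$$
We regard $k[[u]]$ as a subring of $\of$ through $u\mapsto\upi$. The quotient $M$ of $H(\Es)$ by its $u$-power torsion is a finite free $k[[u]]$-module. Choose a basis $m_1,\dots,m_r$ of $M$, and define a matrix $\Phi$ over $k[[u]]$ by
$$(\varphi m_1,\dots,\varphi m_r)=(m_1,\dots,m_r)\Phi .$$
Since $E\equiv u^e \pmod p$, Proposition~\ref{prop:input}(2) provides a matrix $\Psi$ over $k[[u]]$ with $\Phi\Psi=u^{ie}\,\mathrm{Id}$. Consequently,
\begin{equation}\label{eq:height}
v(y)\geq v(y\Phi)-ie\qquad\text{for every row vector }y\in(\Cf)^r .
\end{equation}

The ring $\of$ is torsion-free, hence flat, over $k[[u]]$. So $H(\ainf)=H(\Es)\otimes_{k[[u]]}\of$ by Proposition~\ref{prop:input}(1). Thus $m_1,\dots,m_r$ form a basis of $D=H(\ainf)\otimes_{\of}\Cf$, and their $\of$-span is the image of $H(\ainf)$ in $D$. Since $\det\Phi\neq0$ and $\Cf$ is algebraically closed, $D$ has a basis of $\varphi$-fixed vectors by Lang's theorem. By Proposition~\ref{prop:input}(3), restriction to $D^{\varphi=1}$ therefore identifies
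$$T=\mathrm{Hom}_{\Cf,\varphi}(D,\Cf),\qquad\text{with the action }\ gf=g\circ f\circ g^{-1},$$
with the representation dual to $V$.

An element $f\in T$ is determined by the row vector $x_f=(f(m_1),\dots,f(m_r))$. Writing $x^{(p)}$ for the entrywise $p$-th power of $x$, we have
\begin{equation}\label{eq:frob}
x_f^{(p)}=x_f\Phi .
\end{equation}

\begin{lem}\label{lem:solutions}
Let $f\in T$ and $g\in G_K$.
\begin{enumerate}
\item If $f\neq0$, then $0\leq v(x_f)\leq b$.
\item We have $v(x_{gf}-g(x_f))\geq v(g\upi-\upi)/p$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:frob} and \eqref{eq:height}, $v(x_f)\leq v(x_f\Phi)=p\,v(x_f)\leq v(x_f)+ie$. This proves (1).

The $n$-th entry of $g(x_f)-x_{gf}$ is $(gf)(gm_n-m_n)$. By Theorem~\ref{thm:congruence}, $gm_n-m_n$ is $(g\upi-\upi)^{1/p}$ times an element of the $\of$-span of $m_1,\dots,m_r$. By (1), $gf$ maps this span into $\of$. This proves (2).
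\end{proof}

\begin{thm}\label{thm:final}
Let $s$ be an integer with $p^s>ip/(p-1)$, and put $\mu_0=1+es+(a-1)/p^s$. Then $G_K^{(\mu)}$ acts trivially on $V$ for every $\mu>\mu_0$, and the field $L$ cut out by $V$ satisfies $v(\mathcal{D}_{L/K})<\mu_0$.
\end{thm}

\begin{proof}
The second assertion follows from the first by Lemma~\ref{lem:different}. To prove the first, fix $\mu>\mu_0$, $g\in G_K^{(\mu)}$ and $f\in T$, and write $x=x_f$. We must show that $gf=f$.

\emph{Step 1: a path from $x$ to $g(x)$.} Put $c=a/p^s$ and $R=\oh_{\overline{K}}/\{y\mid v(y)>c\}$. The hypothesis on $s$ says that $c<e=v(p)$, so $R$ is a quotient of $\oh_{\overline{K}}/p$. Consider the surjective $G_K$-equivariant ring map
$$\mathrm{pr}_s\colon\of\longrightarrow\oh_{\mathbb{C}_K}/p=\oh_{\overline{K}}/p,\qquad y\longmapsto (y^{1/p^s})^\sharp \bmod p .$$
The kernel of the composite $\of\to R$ is $\{y\mid v(y)>a\}$. The map $\mathrm{pr}_s$ sends $k$ to $k$ and $u$ to the nilpotent element $\pi_s$. Hence it sends $k[[u]]$ into the image of $\oh_K[\pi_s]$.

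Choose a finite Galois extension $N/K$ containing $\pi_s$ such that the entries of $\mathrm{pr}_s(x)$ lie in the subring $\oh_N/p$ of $\oh_{\overline{K}}/p$. Since $\mu_0=1+es-p^{-s}+c$, Proposition~\ref{prop:path} applies to $g|_N$. Its last assertion gives
\begin{equation}\label{eq:pi}
v(g\upi-\upi)>a .
\end{equation}
It also provides an $\oh_K[\pi_s]$-algebra map $h\colon\oh_N\to R[t]$, which factors through $\oh_N/p$. Apply $\mathrm{pr}_s$ and then $h$ to \eqref{eq:frob}. The entries of $\Phi$ go to constant polynomials, namely to their own images in $R$. So any lift $Y=\sum_ny_nt^n\in\of[t]^r$ of the vector $h(\mathrm{pr}_s(x))\in R[t]^r$ satisfies
\begin{equation}\label{eq:path}
v(Y^{(p)}-Y\Phi)>a,\qquad v(Y(0)-x)>a,\qquad v(Y(1)-g(x))>a .
\end{equation}

\emph{Step 2: the path is almost constant.} We show by induction that $v(y_n)>b$ for all $n\geq1$. The coefficient of $t^n$ in $Y^{(p)}$ is $0$ if $p\nmid n$, and it is $y_{n/p}^{(p)}$ if $p\mid n$. In both cases its valuation exceeds $pb=a$, by the induction hypothesis in the second case. The first inequality in \eqref{eq:path} now gives $v(y_n\Phi)>a$, and \eqref{eq:height} gives $v(y_n)>a-ie=b$.

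\emph{Step 3: conclusion.} Since $Y(1)-Y(0)=\sum_{n\geq1}y_n$, Step 2 and \eqref{eq:path} show that $v(g(x)-x)>b$. Lemma~\ref{lem:solutions}(2) and \eqref{eq:pi} show that $v(x_{gf}-g(x))>a/p=b$. Hence the vector $x_{gf-f}=x_{gf}-x$ has valuation greater than $b$. By Lemma~\ref{lem:solutions}(1), $gf-f=0$.
\end{proof}

\subsection{Comparison with earlier bounds}

The number $1+es+\beta_s$ increases with $s$ in the permitted range, because $\beta_s<e$ there. The best choice in Theorem~\ref{thm:main} is therefore
$$s_0=\left\lfloor\log_p\frac{ip}{p-1}\right\rfloor+1 .$$
The table lists, for each result, the value of $\mu$ beyond which $G_K^{(\mu)}$ acts trivially. The bound of Caruso and Liu is quoted in the form given in \cite[\S5.2]{Coupek}.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|l|}
\hline
Result & Bound & Applies to\\
\hline
Theorem~\ref{thm:main} & $1+es_0+\beta_{s_0}$ & $V$\\
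\cite{Coupek} & $1+e\alpha+\max\{\beta_\alpha,\frac{e}{p-1}\}$ & $V$\\
\cite{CarusoLiu} & $1+es_0+\max\{\beta_{s_0},\frac{e}{p-1}\}$ & mod $p$ quotients of semistable lattices\\
\cite{CoupekWach} & $1+s_0+\max\{0,\frac{ip}{p^{s_0}(p-1)}-\frac{1}{p-1}\}$ & $V$, for $e=1$\\
\cite{Fontaine2,Abrashkin} & $1+\frac{i}{p-1}$ & $V$, for schemes with $e=1$, $i<p-1$\\
\hline
\end{tabular}
\end{center}

Our bound is never larger than that of \cite{Coupek}. It is strictly smaller when $\alpha>s_0$, which happens for any fixed $i\geq2$ once $e$ is large, and also when $\beta_{s_0}<e/(p-1)$. For $e=1$, the bounds in the last two rows remain better than ours.

\begin{rem}
The term $e/(p-1)$ cannot be removed in the semistable case. For $p>2$ and $i=1$, our bound is $1+e+e/(p-1)-1/p$. The $p$-torsion of the Tate curve with parameter $\pi$ cuts out $K(\zeta_p,\pi_1)$, whose last ramification break is $1+e+e/(p-1)$.
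\end{rem}

\end{document}
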